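\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Casimir effect around several screw dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact expressions are derived for the Casimir energy density and the interaction energy of a scalar field in a solid with any number of parallel screw dislocations. They hold for arbitrary positions, Burgers vectors, mass and temperature. The interaction energy is proved to be negative and to increase strictly when the configuration is dilated, so that two dislocations always attract. No group of dislocations can be held in stable equilibrium by the Casimir forces of the others. For a massless field at zero temperature, the energy per unit length of a distant pair is $-(5|b_1b_2|-b_1b_2)/(480\pi^3d^4)$. The density around one line decays as $|b|/r^5$, and not as the $b^2/r^6$ originally reported.
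\end{abstract}

\section{Introduction}

A quantum field responds to the global structure of space, even where space is locally flat. The resulting shift of its zero-point energy is the Casimir energy~\cite{Cas,BMM}. A line defect in a solid is a clean example. In the geometric theory of defects~\cite{KV,Tod} the medium is flat outside the line, and the field feels the defect only through paths that wind around it.

One screw dislocation was treated by Pontual and Moraes~\cite{PM}, who gave an exact integral for the free energy density of a scalar field and a formula for large distances. The propagator was later obtained by De Lorenci and Moreira~\cite{DM}, and the full energy-momentum tensor by Mota, Bezerra de Mello and Bakke~\cite{MBB}. Thermal corrections, spinors and induced currents have been studied since~\cite{later}. All these works deal with a single line. For several cosmic strings or flux lines, vacuum forces have been computed by expanding in the strength of the lines~\cite{BMM,MB}. We know of no corresponding result for dislocations. The general theorems on the sign and stability of Casimir forces do not settle this case either, since they assume mirror symmetry~\cite{KK}, positive potentials~\cite{Sch}, or a response of definite sign~\cite{RKE}.

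In this work we extend the exact result of Ref.~\cite{PM} from one dislocation to $N$, and use it to determine the sign of their interaction. Although the energy is not an elementary function, its complex Hessian with respect to the positions is an explicit expression in one positive $N\times N$ matrix. This gives attraction and instability for all values of the parameters. It also gives the long-distance force law, which is not analytic in the Burgers vectors.

The method has known antecedents. Multivalued solutions of the massive wave equation, and their variation with the branch points, were introduced by Sato, Miwa and Jimbo~\cite{SMJ}. For two opposite fluxes they lead to a Painlev\'e equation for the scalar determinant~\cite{CH}. Cecotti and Vafa~\cite{CV} observed that the logarithm of a modified Ising $\tau$-function is a K\"ahler potential. Our Eq.~(\ref{hess}) and its positivity are the counterpart of that observation for a scalar field with arbitrary fluxes. We derive the planar identities directly, together with estimates that are uniform in the fluxes. These estimates allow us to pass to the three-dimensional problem.

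In Sec.~2 we reduce the regularized free energy to a planar problem. The exact expressions are derived in Sec.~3, the sign of the interaction in Sec.~4, and the large-distance laws in Sec.~5. Sec.~6 contains final remarks. Appendix A establishes the properties of the special solutions that we use, and Appendix B treats the displacement of a dislocation. We set $c=\hbar=k_B=1$.

\section{$\zeta$-function regularization}

Let $w=x+iy$ be the transverse coordinate. The dislocations are parallel to the $z$ axis and pass through distinct points $a=(a_1,\dots,a_N)\in\mathbb C^N$. Their Burgers vectors $b_j=2\pi\kappa_j\neq0$ may have either sign. We write $w-a_j=r_je^{i\phi_j}$, $d_{jk}=|a_j-a_k|$ and $d=\min_{j\ne k}d_{jk}$. The metric is
\begin{equation}
ds^2=|dw|^2+\Big(dz+\sum_j\kappa_j\,d\phi_j\Big)^2 ,
\end{equation}
which is Euclidean in terms of $Z=z+\sum_j\kappa_j\phi_j$. A mode $\psi(w)e^{-i\nu Z}$ is single valued if $\psi$ is multiplied by $e^{2\pi i\alpha_j}$ on going around $a_j$, where
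\begin{equation}
\alpha_j=\nu\kappa_j \bmod 1,\qquad s_j\equiv\sin\pi\alpha_j\le\pi|\nu\kappa_j| .\label{alpha}
\end{equation}
Discarding countably many $\nu$, we have $0<\alpha_j<1$. Let $H$ be the Friedrichs extension of the planar operator $-\Delta$ on these multivalued functions. This is the regular Aharonov--Bohm Hamiltonian~\cite{CF}. For $N=1$ it corresponds to the regular Bessel modes of Ref.~\cite{PM}.

By the Feynman--Kac formula~\cite{Sim}, the heat kernel of $H$ is the free kernel times the average, over Brownian bridges, of the phase acquired along the bridge. The singular points cause no difficulty: one removes small Dirichlet discs and lets them shrink, and a planar bridge almost surely misses a given point. The kernel $G(w,w')$ of $(H+M^2)^{-1}$ therefore obeys
\begin{equation}
|G(w,w')|\le G^0(w,w')=\frac1{2\pi}K_0(M|w-w'|).\label{dia}
\end{equation}
By dominated convergence, $G\to G^0$ off the diagonal when all $e^{2\pi i\alpha_j}\to1$, the branches being defined by fixed cuts. This remains true if $M$ simultaneously tends to a positive limit.

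The diagonal heat kernel, with its free value subtracted, is
\begin{equation}
h(w,t)=\frac1{4\pi t}\Big\langle e^{2\pi i\sum_j\alpha_jl_j}-1\Big\rangle ,
\end{equation}
where $l_j$ is the winding number around $a_j$ of a loop based at $w$. Reversing the loop shows that $h$ is real.

We take a real field of mass $m\ge0$ at temperature $T=1/\beta\ge0$. Its free energy density, defined by the local $\zeta$-function~\cite{Haw} as in Eq.~(A.11) of Ref.~\cite{PM} and with the Euclidean term removed, is
\begin{equation}
{\cal F}(w)=-\frac12\sum_{n\in\mathbb Z}\int_0^\infty\frac{dt}t\,\frac{e^{-n^2\beta^2/4t}}{\sqrt{4\pi t}}\int\frac{d\nu}{2\pi}\,e^{-(\nu^2+m^2)t}\,h(w,t).
\end{equation}
The term $n=0$ is $\frac12\zeta(w,-1/2)$. We apply Poisson summation and introduce
\begin{equation}
\int d\Omega\equiv\frac T2\sum_{\omega\in2\pi T\mathbb Z}\int\frac{d\nu}{2\pi},\qquad M^2=m^2+\nu^2+\omega^2 .
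\end{equation}
At $T=0$, $d\Omega=d\omega\,d\nu/8\pi^2$. Then
\begin{equation}
{\cal F}(w)=-\int d\Omega\int_{M^2}^\infty g(w,\mu)\,d\mu^2,\qquad g(w,\mu)=\int_0^\infty e^{-\mu^2t}h(w,t)\,dt .\label{F}
\end{equation}
Here $g(w,M)$ is the coincidence limit of $G-G^0$. The $\alpha_j$ and $M$ are treated as independent parameters until the integral over $d\Omega$ is taken.

Let $h_j$ and ${\cal F}_j$ refer to the $j$-th dislocation alone. Its self-energy diverges at the core but does not depend on its position. The forces therefore derive from the interaction free energy per unit length,
\begin{equation}
U(a)=\int d^2w\Big({\cal F}-\sum_j{\cal F}_j\Big)=\int d\Omega\;W(a,M),\label{U}
\end{equation}
where
\begin{equation}
W(a,M)=-\int_{M^2}^\infty\Big[S(a,\mu)-\sum_jS_j(\mu)\Big]d\mu^2,\qquad S=\int g\,d^2w ,\label{W}
\end{equation}
and $S_j$ is the corresponding integral for one line.

No further regularization is needed. Let $\rho_1$ and $\rho_2$ be the distances from $w$ to the nearest and the second nearest dislocation. By the reflection principle, a loop reaches a distance $\rho$ from $w$ with probability at most $4e^{-\rho^2/2t}$. A loop with at most one nonzero $l_j$ does not contribute to $h-\sum_jh_j$. Hence
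\begin{equation}
|h|\le\frac{2}{\pi t}e^{-\rho_1^2/2t},\qquad\Big|h-\sum_jh_j\Big|\le\frac{2(N+1)}{\pi t}e^{-\rho_2^2/2t}.\label{tail}
\end{equation}
The first bound gives $|g|\le(4/\pi)K_0(\sqrt2M\rho_1)$. The second bounds the integrand of $U$ by a constant times $\rho_2^{-4}+T\rho_2^{-3}$, with $\rho_2\ge d/2$. Thus all the integrals above converge absolutely. Moreover, $W$ is continuous in $a$ and decays exponentially as $M\to\infty$, locally uniformly in $a$.

Finally, $g$ and $W$ are invariant under rigid motions of the plane. At fixed $\alpha_j$, dilating all points by a factor $\lambda$ is equivalent to $M\to\lambda M$.

\section{Casimir energy around $N$ screw dislocations}

Fix the $\alpha_j$ and $M>0$. By a \emph{solution} we mean a square-integrable multivalued function that obeys $\Delta\psi=M^2\psi$ away from the $a_j$. After choosing a branch near $a_j$, separation of variables gives
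\begin{equation}
\psi=\frac{(A_jI_{-\alpha_j}-B_jI_{\alpha_j})\,e^{i\alpha_j\phi_j}+(C_jI_{\alpha_j-1}-D_jI_{1-\alpha_j})\,e^{i(\alpha_j-1)\phi_j}}{\sqrt{s_j}}+\cdots\label{exp}
\end{equation}
The Bessel functions have argument $Mr_j$. The dots stand for the modes $I_{|\sigma|}e^{i\sigma\phi_j}$ with $\sigma\in\alpha_j+\mathbb Z$ and $|\sigma|>1$.

The singular coefficients $A_j,C_j$ can be prescribed freely, and they determine the solution (Appendix A). Let $u_k$ be the solution with $A_j=\delta_{jk}$, $C_j=0$, and let $v_k$ be the one with $A_j=0$, $C_j=\delta_{jk}$. Their regular coefficients define two matrices,
\begin{equation}
P_{jk}=B_j[u_k],\qquad Q_{jk}=D_j[v_k].
\end{equation}
We show in Appendix A that
\begin{equation}
P=P^\dagger>0,\qquad Q=P^{-1}.\label{PQ}
\end{equation}
A change of branch multiplies $u_k$ and $v_k$ by a common phase, which cancels in the energies below. For a single dislocation, $P=1$ and
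\begin{equation}
u=\frac{2\sqrt s}\pi K_\alpha(Mr)e^{i\alpha\phi},\qquad v=\frac{2\sqrt s}\pi K_{1-\alpha}(Mr)e^{i(\alpha-1)\phi}.\label{one}
\end{equation}

These functions describe the effect of moving a dislocation. According to Appendix B, the Green function changes by a kernel of rank one:
\begin{equation}
\frac{\partial G(w,w')}{\partial a_j}=-\frac M8\,v_j(w)\overline{u_j(w')},\qquad\frac{\partial g}{\partial a_j}=-\frac M8\,\bar u_jv_j .\label{had}
\end{equation}
Dilate the configuration about $w$ and use the scaling property of $g$. This gives $M\partial_Mg=2\,{\rm Re}\sum_j(a_j-w)\,\partial g/\partial a_j$. Inserting Eq.~(\ref{had}) and integrating by parts in Eq.~(\ref{F}), we obtain the free energy density:
\begin{equation}
{\cal F}(w)=\frac14\int d\Omega\int_M^\infty d\mu\,(\mu^2-M^2)\;{\rm Re}\sum_{j=1}^N(w-a_j)\,\overline{u_j(w)}\,v_j(w),\label{dens}
\end{equation}
with $u_j,v_j$ evaluated at mass $\mu$. For $N=1$ it becomes
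\begin{equation}
{\cal F}=\frac r{\pi^2}\int d\Omega\,|\sin\pi\nu\kappa|\int_M^\infty d\mu\,(\mu^2-M^2)K_\alpha(\mu r)K_{1-\alpha}(\mu r).
\end{equation}
This is the quantity computed in Ref.~\cite{PM}, now written as a convergent integral of a positive function.

We turn to the interaction energy. For $k\ne j$, Eq.~(\ref{had}) and Eq.~(\ref{duv}) of Appendix B give
\begin{equation}
\frac{\partial^2g}{\partial a_j\partial\bar a_k}=-\frac{M^2}{16}\big(Q_{kj}\,\bar u_ju_k+P_{jk}\,\bar v_kv_j\big).\label{d2g}
\end{equation}
We integrate over $w$ using the overlap integrals (\ref{over}). The interchange with the derivatives is justified in Appendix B. The terms containing $\alpha_j+\alpha_k$ cancel, and a total derivative remains:
\begin{equation}
\frac{\partial^2S}{\partial a_j\partial\bar a_k}=-\frac14\frac{\partial}{\partial M^2}\big(M^2P_{jk}Q_{kj}\big).\label{d2S}
\end{equation}
The product $P_{jk}Q_{kj}$ decays exponentially at large $M$, by Eq.~(\ref{bd2}). Eq.~(\ref{W}) then yields
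\begin{equation}
\frac{\partial^2W}{\partial a_j\partial\bar a_k}=-\frac{M^2}4\Lambda_{jk},\qquad\Lambda_{jk}\equiv P_{jk}(P^{-1})_{kj}-\delta_{jk}.\label{hess}
\end{equation}
So far $j\neq k$. But each row of the left side sums to zero by translation invariance, and each row of $\Lambda$ sums to zero identically. Hence Eq.~(\ref{hess}) also holds on the diagonal.

For $\xi\in\mathbb C^N$ and $X={\rm diag}(\xi_1,\dots,\xi_N)$, define
\begin{equation}
\Phi(\xi)=\sum_{j,k}\xi_j\bar\xi_k\Lambda_{jk}={\rm tr}\,(XPX^\dagger P^{-1})-{\rm tr}\,(XX^\dagger).\label{Phi}
\end{equation}
For complex $\lambda\neq0$ we have $W(\lambda a,M)=W(a,|\lambda|M)$. Applying $4\partial_\lambda\partial_{\bar\lambda}$ at $\lambda=1$ gives
\begin{equation}
(M\partial_M)^2W=-M^2\Phi(a).\label{ode}
\end{equation}
Only one solution of this equation vanishes at infinity. We thus arrive at the exact interaction energy,
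\begin{equation}
U(a)=-\int d\Omega\int_M^\infty d\mu\;\mu\ln\frac\mu M\;\Phi(a),\label{exact}
\end{equation}
where $\Phi(a)$ is given by Eq.~(\ref{Phi}) with $\xi=a$ and with $P$ evaluated at mass $\mu$. For two dislocations, $\Phi(a)=d^2|P_{12}|^2/\det P$.

\section{Sign of the interaction}

We first show that $\Phi\ge0$, which is Fiedler's inequality for positive matrices~\cite{Fie}. Let $e_p>0$ be the eigenvalues of $P$, and $X_{pq}$ the entries of $X$ in an orthonormal eigenbasis. Since $X$ is normal, $\sum_q|X_{pq}|^2=\sum_q|X_{qp}|^2$. It follows that $\sum_{p,q}|X_{pq}|^2\ln(e_q/e_p)=0$, and therefore
\begin{equation}
\Phi(\xi)=\sum_{p,q}|X_{pq}|^2\Big(\frac{e_q}{e_p}-1-\ln\frac{e_q}{e_p}\Big)\ge0 .\label{pos}
\end{equation}

To obtain strict inequalities, fix $\omega\ne0$ and let $\nu\to0$. Eq.~(\ref{lim2}) and the vanishing row sums of $\Lambda$ give
\begin{equation}
\frac{\Phi(\xi)}{\nu^2}\longrightarrow4\sum_{j<k}|\kappa_j\kappa_k|\,|\xi_j-\xi_k|^2K_{\eta_{jk}}(Md_{jk})^2 ,\label{weak}
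\end{equation}
where $\eta_{jk}=0$ if $b_jb_k>0$ and $\eta_{jk}=1$ if $b_jb_k<0$. Unless all the $\xi_j$ are equal, $\Phi(\xi)$ is thus positive on a set of modes of positive measure. For every configuration we then have
\begin{equation}
\int d\Omega\,M^2\Phi(\xi)>0 .\label{strict}
\end{equation}

By Eqs.~(\ref{ode}) and (\ref{pos}) and the decay at infinity, $W(\lambda a,M)$ is a nonpositive, nondecreasing and concave function of $\ln\lambda$ for $\lambda>0$. By Eq.~(\ref{strict}), its integral over the modes is strictly concave. A strictly concave nondecreasing function on the real line is strictly increasing and tends to $-\infty$ at $-\infty$.

Next, suppose that the points $a_j+\tau\xi_j$ stay distinct for complex $|\tau|\le\rho$. Green's formula in the $\tau$ plane and Eq.~(\ref{hess}) give
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,U(a+\rho e^{i\theta}\xi)-U(a)=-\frac1{2\pi}\int_{|\tau|<\rho}d^2\tau\,\ln\frac\rho{|\tau|}\int d\Omega\,M^2\Phi(\xi),\label{mean}
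\end{equation}
with $P$ evaluated at $a+\tau\xi$. The right side is negative by Eq.~(\ref{strict}). We have proved the following.

\medskip
\noindent{\em For all $N\ge2$, all nonzero Burgers vectors, all $m\ge0$ and $T\ge0$, and all distinct positions:

\smallskip
\noindent(i) $U(a)<0$.

\smallskip
\noindent(ii) $U(\lambda a)$ is a strictly increasing and strictly concave function of $\ln\lambda$, and it tends to $-\infty$ as $\lambda\to0$. In particular, two dislocations attract at every distance.

\smallskip
\noindent(iii) $U$ is strictly plurisuperharmonic up to translations. That is, the left side of Eq.~(\ref{mean}) is negative unless all the $\xi_j$ are equal.}
\medskip

In (iii) we may take $\xi_j=1$ on any nonempty proper subset of the dislocations and $\xi_j=0$ on the rest. Then $U$ has no local minimum with respect to translations of that subset, wherever the other lines are pinned. This is an Earnshaw theorem for screw dislocations.

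\section{Asymptotic expressions}

The continuum description applies at distances large compared with the Burgers vectors. To reach this regime we replace $b_j$ by $\epsilon b_j$ and let $\epsilon\to0^+$.

By Eqs.~(\ref{alpha}), (\ref{bd1}) and (\ref{bd2}), the quantities $|u_jv_j|/\epsilon$ and $|\Phi(a)|/\epsilon^2$ are bounded, uniformly in $\epsilon$, by
\[
c\,|\nu|\,(1+\mu^{-1})K_0(\mu\rho_1)^2\qquad\text{and}\qquad c\,\nu^2(1+\mu^{-1})^2K_0(\mu d)^2
\]
respectively, where $c$ is independent of $\mu$ and $\nu$. These bounds are integrable in Eqs.~(\ref{dens}) and (\ref{exact}). We may therefore take the limits (\ref{lim1}) and (\ref{lim2}) under the integrals. For any $m$ and $T$,
\begin{align}
\frac{\cal F}\epsilon&\to\frac1\pi\sum_j|\kappa_j|\,r_j\int d\Omega\,|\nu|\int_M^\infty d\mu\,(\mu^2-M^2)K_0(\mu r_j)K_1(\mu r_j),\label{Feps}\\
\frac U{\epsilon^2}&\to-4\sum_{j<k}|\kappa_j\kappa_k|\,d_{jk}^2\int d\Omega\,\nu^2\int_M^\infty d\mu\,\mu\ln\frac\mu M\,K_{\eta_{jk}}(\mu d_{jk})^2 .\label{Ueps}
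\end{align}
Many-body forces are thus absent at leading order.

Now let $m=0$ and $T=0$. Dimensional analysis shows that $\epsilon\to0$ is equivalent to dilating all the distances at fixed $b_j$. The mode integrals are
\[
\int_{M<\mu}d\Omega\,|\nu|(\mu^2-M^2)=\frac{\mu^5}{15\pi^2},\qquad\int_{M<\mu}d\Omega\,\nu^2\ln\frac\mu M=\frac{\mu^4}{128\pi}.
\]
The remaining integrals follow from~\cite{GR}
\[
\int_0^\infty x^{s-1}K_pK_q\,dx=\frac{2^{s-3}}{\Gamma(s)}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm p\pm q}2\Big).
\]
For $s=6$, the products $K_0K_1$, $K_0^2$ and $K_1^2$ give $135\pi^2/1024$, $16/15$ and $8/5$. Hence
\begin{equation}
{\cal F}\simeq\frac9{2048\pi^2}\sum_j\frac{|b_j|}{r_j^5},\qquad U\simeq-\sum_{j<k}\frac{5|b_jb_k|-b_jb_k}{480\pi^3d_{jk}^4},\label{T0}
\end{equation}
where $\simeq$ means that the ratio tends to one under the dilation. Opposite dislocations attract $3/2$ times as strongly as like ones.

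For $m=0$ and fixed $T>0$, the terms with $\omega\ne0$ have $M\ge2\pi T$. By Eqs.~(\ref{bd1}) and (\ref{bd2}) they are exponentially small at large distances. The term $\omega=0$ is $T$ times a homogeneous function of the lengths, so the same argument applies to it. The two mode integrals become $T\mu^4/8\pi$ and $T\mu^3/18\pi$. The three Bessel integrals, now with $s=5$, are $2/3$, $27\pi^2/512$ and $45\pi^2/512$. We find
\begin{equation}
{\cal F}\simeq\frac T{24\pi^3}\sum_j\frac{|b_j|}{r_j^4},\qquad U\simeq-T\sum_{j<k}\frac{4|b_jb_k|-b_jb_k}{1024\pi\,d_{jk}^3}.
\end{equation}

For $N=1$, Eq.~(\ref{T0}) corrects the law $7\kappa^2/(2880\pi^2r^6)$ given in Eq.~(34) of Ref.~\cite{PM}. That law was obtained from the large-argument expansion of $I_{|\sigma|}(r^2/2t)$. The integral over $t$, however, is dominated by $t\sim r^2$, where the expansion does not apply. It misses the linear term in $I_{|\sigma|}=I_0-|\sigma|K_0+O(\sigma^2)$. Inserting this term in Eq.~(10) of Ref.~\cite{PM} reproduces our coefficient. De Lorenci and Moreira~\cite{DM} had already remarked that $\langle\varphi^2\rangle$ does not seem to be quadratic in $\kappa$ at large distances.

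Their work also provides a check on $U$. They found a vacuum shear stress of magnitude $|\kappa_1|/(60\pi^2r^5)$, in an orthonormal frame, far from one dislocation. Creating a second one by a slip $b_2$ across the half-plane $r>d$ involves work of magnitude $|b_1b_2|/(480\pi^3d^4)$ against this stress. This is the magnitude of the term of $U$ that is odd in $b_2$.

\section{Concluding Remarks}

We have obtained the Casimir energy of any finite array of parallel screw dislocations. The classical elastic force, which must be added to it, is repulsive for like Burgers vectors. The vacuum contribution binds the array whatever the signs. For $N\ge3$, attraction has been proved for dilations of the whole array. We have not shown that any two separated groups attract each other.

As in Ref.~\cite{PM}, the defects are ideal lines with the regular boundary condition. The terms in $|b_j|$ arise from the mode that behaves as $r^{|\nu\kappa_j|}$, which is sensitive to the core. We do not claim that they, or the attraction of like dislocations, persist for cores of finite size. A similar long-range sensitivity is known for cosmic strings~\cite{AKO}, and it would be worthwhile to study it here.

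\appendix
\numberwithin{equation}{section}
\setcounter{section}{1}\setcounter{equation}{0}
\section*{Appendix A: the special solutions}

\emph{Existence and uniqueness.} If $A_j$ or $C_j$ is nonzero in Eq.~(\ref{exp}), the gradient of $\psi$ is not square integrable near $a_j$. If both vanish, it is, and $\psi$ tends to zero as a power of $r_j$. In that case $\psi$ is locally in the form domain of $H$. A solution with all $A_j=C_j=0$ therefore lies in the kernel of $H+M^2$, and so it vanishes.

For existence, let $\psi_0$ be one of the functions (\ref{one}) centred at $a_k$, and let $\chi$ be a cutoff equal to one near $a_k$. The function $f=(M^2-\Delta)(\chi\psi_0)$ is smooth and supported in an annulus. Then $\chi\psi_0-(H+M^2)^{-1}f$ is the required solution. This formula shows that $u_k$ and $v_k$ are continuous in $M$ in the $L^2$ norm, and that their norms are locally bounded in $a$ and $M$. By Eq.~(\ref{dia}) and interior elliptic estimates, they decay exponentially together with their gradients.

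\emph{Proof of Eq.~(\ref{PQ}).} With $\partial=\partial/\partial w$, the Bessel recurrences read
\[
\partial\big(I_{\pm\sigma}e^{i\sigma\phi}\big)=\frac M2I_{\pm(\sigma-1)}e^{i(\sigma-1)\phi}.
\]
If $\psi$ has an expansion (\ref{exp}) with $C_j=0$, then $\partial\psi$ has an expansion of the same form, with
\begin{equation}
A_j[\partial\psi]=0,\qquad C_j[\partial\psi]=-\frac M2B_j[\psi],\qquad D_j[\partial\psi]=-\frac M2A_j[\psi].\label{lad}
\end{equation}
By uniqueness, $\partial u_k=-\frac M2\sum_jP_{jk}v_j$. Comparing the coefficients $D_l$ gives $QP=1$.

Now let $u=\sum_kc_ku_k$. We have $\bar\partial(\bar u\,\partial u)=|\partial u|^2+M^2|u|^2/4$. We apply Stokes' theorem outside small circles around the $a_j$. Only the product $I_{-\alpha_j}I_{\alpha_j-1}\sim2s_j/(\pi Mr_j)$ survives as the circles shrink, and we get
\begin{equation}
\int\Big(|\partial u|^2+\frac{M^2}4|u|^2\Big)d^2w=\sum_j\bar A_jB_j=c^\dagger Pc .
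\end{equation}
This is real and positive for every $c\neq0$, so $P$ is Hermitian and positive definite.

\emph{Green's identity.} Let $\langle\psi',\psi\rangle=\int\bar\psi'\psi\,d^2w$. Suppose that $\psi$ and $\psi'$ decay at infinity and have expansions (\ref{exp}) with masses $M$ and $M'=\gamma M$. The Wronskians of the leading powers of $r_j$ give
\begin{align}
\langle\Delta\psi',\psi\rangle-\langle\psi',\Delta\psi\rangle=4\sum_j\big(&\gamma^{\alpha_j}\bar B_j'A_j-\gamma^{-\alpha_j}\bar A_j'B_j\nonumber\\
&+\gamma^{1-\alpha_j}\bar D_j'C_j-\gamma^{\alpha_j-1}\bar C_j'D_j\big).
\end{align}
Taking two functions $u$, or two functions $v$, and letting $M'\to M$, we obtain
\begin{equation}
\begin{aligned}
\langle u_j,u_k\rangle&=4\frac{\partial P_{jk}}{\partial M^2}+\frac{2(\alpha_j+\alpha_k)}{M^2}P_{jk},\\
\langle v_k,v_j\rangle&=4\frac{\partial Q_{kj}}{\partial M^2}+\frac{2(2-\alpha_j-\alpha_k)}{M^2}Q_{kj}.
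\end{aligned}\label{over}
\end{equation}
Taking instead $M'=M$ and $\psi=G(\cdot,w')$, whose singular coefficients vanish, we obtain
\begin{equation}
B_j[G(\cdot,w')]=-\tfrac14\overline{u_j(w')},\qquad D_j[G(\cdot,w')]=-\tfrac14\overline{v_j(w')}.\label{GB}
\end{equation}

\emph{Uniform bounds.} Let $R<d/2$. The coefficients $B$ and $D$ can be extracted by Fourier analysis on circles of radius $R$. For $r_k>R$ and $j\ne k$ this gives
\begin{equation}
\begin{aligned}
u_k(w)&=\frac{4\sqrt{s_k}}{I_{\alpha_k}(MR)}\int_0^{2\pi}\frac{d\phi}{2\pi}\,G(w,a_k+Re^{i\phi})\,e^{i\alpha_k\phi},\\
P_{jk}&=-\frac{\sqrt{s_j}}{I_{\alpha_j}(MR)}\int_0^{2\pi}\frac{d\phi}{2\pi}\,u_k(a_j+Re^{i\phi})\,e^{-i\alpha_j\phi}.
\end{aligned}\label{circ}
\end{equation}
The same formulas hold for $v_k$ and $Q_{jk}$, with $I_\alpha$ replaced by $I_{1-\alpha}$ and with $\alpha$ replaced by $\alpha-1$ in the phases.

We now use Eq.~(\ref{dia}). Averaging $K_0(M|w-w'|)$ over a circle that does not enclose $w$ gives $I_0(MR)$ times its value at the centre. We also need the inequality
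\[
\frac{I_0(x)^2}{I_\alpha(x)I_{1-\alpha}(x)}\le\frac{I_0(x)}{I_1(x)}\le1+\frac2x .
\]
The first step follows from Neumann's formula~\cite{Wat},
\[
I_\alpha(x)I_{1-\alpha}(x)=\frac2\pi\int_0^{\pi/2}I_1(2x\cos\theta)\cos[(2\alpha-1)\theta]\,d\theta,
\]
and the second from $I_0=I_2+2I_1/x$ and $I_2<I_1$. Altogether,
\begin{align}
|u_k(w)v_k(w)|&\le\frac{4s_k}{\pi^2}\Big(1+\frac2{MR}\Big)K_0(Mr_k)^2\qquad(r_k>R),\label{bd1}\\
|\Lambda_{jk}|&\le\frac{4s_js_k}{\pi^2}\Big(1+\frac2{MR}\Big)^2K_0(Md_{jk})^2\qquad(j\ne k).\label{bd2}
\end{align}

\emph{Small fluxes.} Let all the $\nu\kappa_j$ tend to zero with fixed signs. Then $s_j\sim\pi|\nu\kappa_j|$ and $\alpha_j\to n_j$, where $n_j=0$ for $\nu\kappa_j>0$ and $n_j=1$ for $\nu\kappa_j<0$. In Eq.~(\ref{circ}), $G$ tends boundedly to $G^0$. Graf's addition theorem~\cite{Wat} gives
\begin{equation}
\frac{u_k}{\sqrt{s_k}}\to\frac2\pi K_{n_k}(Mr_k)e^{in_k\phi_k},\qquad\frac{v_k}{\sqrt{s_k}}\to\frac2\pi K_{n_k-1}(Mr_k)e^{i(n_k-1)\phi_k}.\label{lim1}
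\end{equation}
Write $a_j-a_k=d_{jk}e^{i\vartheta}$. By the same theorem, the coefficient of $I_n(Mr_j)e^{in\phi_j}$ in $K_{n'}(Mr_k)e^{in'\phi_k}$ is $(-1)^nK_{n'-n}(Md_{jk})e^{i(n'-n)\vartheta}$. Hence $P_{jk}/\sqrt{s_js_k}$ and $Q_{jk}/\sqrt{s_js_k}$ have opposite limits, of modulus $(2/\pi)K_{n_j-n_k}(Md_{jk})$. Since $\Lambda_{jk}=P_{jk}\overline{Q_{jk}}$ for $j\ne k$, we conclude that
\begin{equation}
\frac{\Lambda_{jk}}{\nu^2|\kappa_j\kappa_k|}\to-4K_{\eta_{jk}}(Md_{jk})^2 .\label{lim2}
\end{equation}

\setcounter{section}{2}\setcounter{equation}{0}
\section*{Appendix B: displacement of a dislocation}

Fix $w'$. Let $\chi$ be a real cutoff, equal to one near $a_j$ and supported in a small disc that contains neither $w'$ nor another dislocation. For small complex $\tau$, the diffeomorphism $w\mapsto w+\tau\chi(w)$ moves $a_j$ to $a_j+\tau$. Let $G_\tau$ be the Green function of the displaced configuration.

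The quadratic form of the displaced $H+M^2$, pulled back by this map, is coercive and has a domain independent of $\tau$. Its coefficients are smooth in $\tau$ and change only where $\nabla\chi\ne0$. By the Neumann series,
\[
G_\tau(w+\tau\chi(w),w')-G(w,w')
\]
is a smooth function of $\tau$ with values in the form domain. By interior regularity it is also smooth pointwise away from the dislocations, including at $w=w'$. Moving all the points in this way and using Eq.~(\ref{circ}), we see that $\Lambda$ is smooth in $a$.

The derivative $\partial/\partial\tau$ at $\tau=0$ of the function just displayed is $\partial G/\partial a_j+\chi\,\partial G$, and it lies in the form domain. Therefore $\partial G(\cdot,w')/\partial a_j$ is a solution whose singular coefficients are those of $-\chi\,\partial G$. By Eqs.~(\ref{lad}) and (\ref{GB}), the only nonzero one is $C_j=-\frac M8\overline{u_j(w')}$. Uniqueness now proves Eq.~(\ref{had}). Since $G$ is a Hermitian kernel, we also have
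\begin{equation}
\frac{\partial G(w,w')}{\partial\bar a_k}=-\frac M8\,u_k(w)\overline{v_k(w')}.\label{hadbar}
\end{equation}

For $k\ne j$, the coefficients $B_j$ and $D_j$ are integrals over a fixed circle, so they commute with derivatives in $a_k$. We apply $B_j$ to Eq.~(\ref{hadbar}), and $D_j$ to Eq.~(\ref{had}) written for $a_k$. With Eq.~(\ref{GB}) and the Hermiticity of $P$ and $Q$, the results are
\begin{equation}
\frac{\partial u_j}{\partial a_k}=\frac M2P_{kj}\,v_k,\qquad\frac{\partial v_j}{\partial\bar a_k}=\frac M2Q_{kj}\,u_k .\label{duv}
\end{equation}

It remains to justify the passage from Eq.~(\ref{d2g}) to Eq.~(\ref{hess}). Multiply $g$ by $\partial^2f/\partial a_j\partial\bar a_k$, where $f(a)$ is a test function supported on distinct positions. At fixed $w$, integrate by parts first in $a_j$ and then in $\bar a_k$. There is no boundary term at $a_j=w$, because $g$ is at most logarithmic there. There is none at $a_k=w$, because $\bar u_jv_j$ stays bounded by Eq.~(\ref{bd1}). The derivatives (\ref{had}) and (\ref{d2g}) are sums of products of two functions with locally bounded $L^2$ norms, so Fubini's theorem applies to the integral over $w$.

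This proves Eq.~(\ref{d2S}) in the sense of distributions in $a$. We integrate it over $M^2$ up to a cutoff, and remove the cutoff using Eqs.~(\ref{tail}) and (\ref{bd2}). Thus Eq.~(\ref{hess}) holds in the same sense. Its diagonal entries show that the continuous function $W$ has a smooth Laplacian in $a$. By Weyl's lemma $W$ is smooth, and Eq.~(\ref{hess}) holds pointwise.

\end{document}
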